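# A SHORT PROOF OF LENCZEWSKI'S FORMULAS FOR THE NONCOMMUTATIVE LOGARITHM OF THE FOURIER TRANSFORM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenczewski's admissible cumulants are indexed by words in two letters $z,w$ and contain both the classical and the boolean cumulants. We show that they are coefficients of an ordinary logarithm, taken in a commutative algebra whose generators have square zero. Their additivity under the filtered convolution then follows by multiplying two exponentials, and the formula for their generating function by splitting one variable off an exponential. We also give a short derivation of the associated Möbius function and write it as a product. The proofs apply to arbitrary normalized moment functions.

## 1. Introduction

Each of the basic notions of independence in noncommutative probability has its own convolution and its own cumulants. Classical cumulants are governed by all set partitions and are generated by the logarithm of the Fourier transform. Boolean cumulants are governed by interval partitions and are generated by the $K$-transform [Sp-W]. Using the filtered convolution $\star$ of [L1], Lenczewski [L2] placed both in one theory. Its moments $M(s)$ and *admissible cumulants* $L(s)$ are indexed by words $s$ in a classical letter $z$ and a boolean letter $w$.

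The central results of [L2] say that the generating function $L\{z,w\}$ extends the logarithm of the Fourier transform. It linearizes the convolution,

$$
L_{M\star N}(s)=L_M(s)+L_N(s), \tag{1.1}
$$

and it is obtained from the moment generating function $M\{z,w\}$ by

$$
L\{z,w\}=\log F+(M_\star-F)M_\star^{-1},\qquad F=M\{z,0\},\quad M_\star=M\{z,F^{-1}w\}. \tag{1.2}
$$

These are Theorem 4.4 and Theorem 7.3 with Corollary 7.4 of [L2]; we use the numbering of the arXiv version. A third result, Theorem 5.3 with Corollary 5.10, expresses cumulants through moments by counting *admissible shuffles*. We prove all three from the definitions.

The idea is to attach to each word $s$ a group-like element $\gamma_s$, which plays the part of $e^{zX}$. Its expectation is the exponential of a sum of cumulants (Lemma 4.2), and both (1.1) and (1.2) are read off from this identity. It replaces the case analysis of mixed moments and the induction used in [L2] for (1.1), as well as the multi-index summations used there for (1.2). For the Möbius function, a single recursion replaces a nested induction.

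Let us describe the earlier work closest to ours. Additive cumulants have been constructed in great generality by Lehner [Le], and by Manzel and Schürmann [M-S], who define them as convolution logarithms. The independence behind the filtered convolution appears as two-faced tensor-boolean independence in [G-H-U] and [G-V]. This gives another route to (1.1), through the structure theory of universal products. We know of no proof of (1.2), or of the shuffle formula, other than those of [L2].

The tools we use are classical. Logarithms in square-free algebras are a form of the exponential formula, and Sinclair [Si] has applied them to finite free cumulants. Singling out the first letter $w$ is Lenczewski's idea [L2, Lemma 7.1]. The Möbius recursion comes from Weisner's argument [W], [St1, Corollary 3.9.3]. The product formula is of the kind known for chordal graphs [St2], and interval graphs of blocks occur in cumulant formulas in [A-H-L-V]. What we add is the element $\gamma_s$, the resulting short proofs, and the product formula for the number of shuffles.

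Section 2 deals with words and partitions, and Section 3 with the convolution and $\gamma_s$. Section 4 contains the exponential identity and (1.1). The Möbius function is computed in Section 5. Section 6, which does not use Section 5, proves (1.2) and its Banach algebra version.

## 2. Words and admissible partitions

Let $S$ be the set of words in $z,w$, including the empty word $1$, and let $S^+=S\setminus\{1\}$. Fix $s=s_1\ldots s_n$ and put $[n]=\{1,\ldots,n\}$. For $A\subset[n]$, let $s_A$ be the word formed by the letters of $s$ at the positions in $A$, in their original order. We call $i$ a *$w$-position* if $s_i=w$.

**Definition 2.1.** A nonempty set $V\subset[n]$ is *admissible* if it contains every $w$-position lying between $\min V$ and $\max V$. Let $C(s)$ be the family of these sets, which are the cumulant subwords of [L2]. A partition of a subset of $[n]$ is *admissible* if all its blocks are. The set of admissible partitions of $[n]$ is denoted $\mathcal{AP}(s)$.

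The $w$-positions outside a set $A\subset[n]$ cut it into consecutive parts $A_0,\ldots,A_r$, some possibly empty. We call these the *pieces* of $A$. An admissible set has exactly one nonempty piece.

**Lemma 2.2.** *To choose an admissible partition of $A$ is to choose, independently for each piece $A_j$, an element of $\mathcal{AP}(s_{A_j})$.*

*Proof.* An admissible subset of $A$ cannot straddle a $w$-position outside $A$, so it lies in one piece. Every $w$-position between two elements of $A_j$ belongs to $A_j$. Hence a subset of $A_j$ is admissible for $s$ exactly when it is admissible for $s_{A_j}$. $\square$

## 3. Moments, convolution and group-like elements

Let $\mathcal B$ be the unital complex algebra generated by $X,X',P$ with the single relation $P^2=P$. Put

$$
X(z)=X,\quad X(w)=X',\qquad P(z)=1,\quad P(w)=P,
$$

and $X(s)=X(s_1)\cdots X(s_n)$. The coproduct of [L2] is the unital homomorphism $\Delta:\mathcal B\to\mathcal B\otimes\mathcal B$ given, for $a\in\{z,w\}$, by

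$$
\Delta X(a)=X(a)\otimes P(a)+P(a)\otimes X(a),\qquad \Delta P(a)=P(a)\otimes P(a). \tag{3.1}
$$

**Definition 3.1.** A *moment function* is any map $M:S\to\mathbb C$ with $M(1)=1$. It determines a linear functional on $\mathcal B$ by

$$
\widehat M\big(X(v_0)PX(v_1)P\cdots PX(v_r)\big)=M(v_0)M(v_1)\cdots M(v_r),\qquad v_j\in S. \tag{3.2}
$$

This respects $P^2=P$ because $M(1)=1$. The *filtered convolution* of two moment functions is

$$
(M\star N)(s)=(\widehat M\otimes\widehat N)\big(\Delta X(s)\big).
$$

If $M(s_1\ldots s_n)$ is the $n$-th moment of a probability measure $\mu$, then $\widehat M$ is the state $\widehat\mu$ of [L2]. Positivity will play no role.

Let $R_n=\mathbb C[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$. The products $x_A=\prod_{i\in A}x_i$, for $A\subset[n]$, form a basis of $R_n$. We extend scalars from $\mathbb C$ to $R_n$ in $\mathcal B$, in its tensor square, and in the maps $\Delta$ and $\widehat M$.

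**Definition 3.2.** For $s=s_1\ldots s_n$, set

$$
\gamma_s=\big(P(s_1)+x_1X(s_1)\big)\cdots\big(P(s_n)+x_nX(s_n)\big).
$$

The coefficient of $x_{[n]}$ in $\gamma_s$ is $X(s)$.

**Proposition 3.3.** $\Delta\gamma_s=\gamma_s\otimes\gamma_s$.

*Proof.* Each factor of $\gamma_s$ has this property, by (3.1) and $x_i^2=0$, and $\Delta$ is multiplicative. $\square$

## 4. Admissible cumulants

For a function $f$ on $S^+$ and a partition $u$, write $f(u)=\prod_{V\in u}f(s_V)$.

**Definition 4.1.** The *admissible cumulants* $L=L_M$ of a moment function $M$ are defined by

$$
M(s)=\sum_{u\in\mathcal{AP}(s)}L(u),\qquad s\in S^+. \tag{4.1}
$$

The one-block partition contributes $L(s)$ and the others involve only shorter words, so (4.1) has a unique solution. The formula also holds for $s=1$, with the empty partition contributing $1$.

**Lemma 4.2.** (Exponential identity) *For every word $s$,*

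$$
\widehat M(\gamma_s)=\exp\Big(\sum_{V\in C(s)}L(s_V)\,x_V\Big). \tag{4.2}
$$

*Proof.* The coefficient of $x_A$ in $\gamma_s$ arises from $X(s)$ by deleting the $z$'s outside $A$ and turning the $w$'s outside $A$ into $P$. By (3.2), the coefficient of $x_A$ on the left of (4.2) is therefore $\prod_jM(s_{A_j})$, taken over the pieces of $A$.

The right side equals $\prod_{V\in C(s)}(1+L(s_V)x_V)$. Its coefficient of $x_A$ is the sum of $L(u)$ over the admissible partitions $u$ of $A$. The two coefficients agree by Lemma 2.2 and (4.1). $\square$

**Theorem 4.3.** (Additivity) *For all moment functions $M,N$, we have $L_{M\star N}=L_M+L_N$.*

*Proof.* By Proposition 3.3 and Lemma 4.2,

$$
(\widehat M\otimes\widehat N)(\Delta\gamma_s)=\widehat M(\gamma_s)\widehat N(\gamma_s)=\exp\Big(\sum_{V\in C(s)}(L_M+L_N)(s_V)\,x_V\Big).
$$

The coefficient of $x_{[n]}$ shows that $L_M+L_N$ solves (4.1) for $M\star N$. $\square$

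## 5. The Möbius function

Let $s\in S^+$. Order $\mathcal{AP}(s)$ by refinement, and let $1_s$ be the one-block partition. The values $m(u)=m(u\,|\,1_s)$ of the Möbius function [R] are determined by

$$
\sum_{u\ge v}m(u)=\delta_{v,1_s},\qquad v\in\mathcal{AP}(s). \tag{5.1}
$$

We list the blocks of $u=(u_1,\ldots,u_p)$ in increasing order of their minima.

**Definition 5.1.** For $i<p$, let $u^{(i)}$ be obtained from $u$ by merging the last block $u_p$ into $u_i$. An *admissible shuffle* of $u$ is a sequence of $p-1$ such merges, ending at $1_s$, in which every partition is admissible. Let $a(u)$ be the number of admissible shuffles. For $2\le j\le p$, put

$$
d_j(u)=\#\{i<j:\ u_i\cup u_j\in C(s)\}.
$$

**Theorem 5.2.** (Inversion formula) *We have $L(s)=\sum_{u\in\mathcal{AP}(s)}m(u)M(u)$. If $u$ has $p$ blocks, then*

$$
m(u)=(-1)^{p-1}a(u),\qquad a(u)=d_2(u)\cdots d_p(u). \tag{5.2}
$$

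*Proof.* Lemma 2.2, applied to each block of $u$, gives $M(u)=\sum_{v\le u}L(v)$. Multiplying by $m(u)$, summing over $u$ and using (5.1) proves the first assertion.

Formulas (5.2) are trivial for $p=1$, so let $p\ge2$. A $w$-position in $u_p$ comes after the minimum of every other block and hence, by admissibility, after that whole block. So $\sigma=([n]\setminus u_p,\,u_p)$ is admissible. A nonempty intersection of admissible sets is admissible, so the common refinement $t\wedge\sigma$ is admissible for every $t\in\mathcal{AP}(s)$.

For admissible $v\le\sigma$, put $h(v)=\sum_{t\wedge\sigma=v}m(t)$. Since $v\ne1_s$,

$$
\sum_{v\le v'\le\sigma}h(v')=\sum_{t\ge v}m(t)=0,
$$

and $h=0$ by downward induction. The solutions of $t\wedge\sigma=u$ are $u$ itself and the admissible $u^{(i)}$. Thus $h(u)=0$ and Definition 5.1 give, respectively,

$$
m(u)=-\sum_i m(u^{(i)}),\qquad a(u)=\sum_i a(u^{(i)}), \tag{5.3}
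$$

where both sums run over the $d_p(u)$ indices for which $u^{(i)}$ is admissible. The first formula in (5.2) follows by induction on $p$.

For the second, note that when $i<j$, the set $u_i\cup u_j$ is admissible exactly when no $w$-position $q$ satisfies $\max u_i<q<\min u_j$. If this holds for $(i,p)$, it holds for all $(i,j)$ with $i<j<p$. It remains true for these pairs after the merge, which changes no remaining minimum and can only increase $\max u_i$. Hence $d_j(u^{(i)})=d_j(u)$ for $j<p$, and (5.3) gives the product by induction. $\square$

*Example.* Let $u$ be the partition of $s=z^{n_0}wz^{n_1}\cdots wz^{n_k}$ into singletons, where $k\ge1$. Then $a(u)=n_0!\,(n_1+1)!\cdots(n_{k-1}+1)!\,n_k!$.

## 6. Generating functions

Let $\mathcal A(S)$ be the algebra of formal series in the noncommuting letters $z,w$. Every word is uniquely of the form

$$
s=z^{n_0}wz^{n_1}\cdots wz^{n_k},\qquad k\ge0,\quad n_j\ge0.
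$$

We call the powers of $z$ its *runs*, numbered $0,\ldots,k$, and put $n(s)!=n_0!\cdots n_k!$.

**Definition 6.1.** The generating functions of $M$ and $L$ are

$$
M\{z,w\}=\sum_{s\in S}\frac{M(s)}{n(s)!}\,s,\qquad L\{z,w\}=\sum_{s\in S^+}\frac{L(s)}{n(s)!}\,s.
$$

We write $F=F(z)=M\{z,0\}$, and $\delta f=f\{z,w\}-f\{z,0\}$ for $f\in\mathcal A(S)$.

Let $g\in\mathbb C[[z]]$ have constant term $1$. Replacing every letter $w$ by $gw$ is an automorphism $f\mapsto f\{z,gw\}$ of $\mathcal A(S)$, whose inverse is given by $g^{-1}$. The coefficient of $s$ in $f\{z,gw\}$ is found by splitting each run but the last between $f$ and $g$ in all possible ways. This is the operation $f_{\star g}$ of [L2, Definition 6.2]. In the notation of that paper, $L^\star=L\{z,Fw\}$ and $M_\star=M\{z,F^{-1}w\}$.

**Theorem 6.2.** *For every moment function, $L\{z,0\}=\log F$ and*

$$
\delta M\{z,w\}=\delta L\{z,Fw\}\;M\{z,w\}. \tag{6.1}
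$$

*Proof.* From the terms of $M\{z,w\}$ with exactly $k$ letters $w$, form a commutative series $M_k(t_0,\ldots,t_k)$ by writing $t_0^{n_0}\cdots t_k^{n_k}$ in place of $z^{n_0}w\cdots wz^{n_k}$. Define $L_k$ in the same way. Concatenation of words joins the last run of one to the first run of the other. So the claims are that $F=\exp L_0$ and, for $k\ge1$,

$$
M_k(t_0,\ldots,t_k)=\sum_{b=1}^kL_b(t_0,\ldots,t_b)\,F(t_0)\cdots F(t_{b-1})\,M_{k-b}(t_b,\ldots,t_k). \tag{6.2}
$$

Apply Lemma 4.2 to $s=z^d(wz^d)^k$, where $d\ge1$. Call the variables at the $w$-positions $y_1,\ldots,y_k$, and substitute for $t_j$ the sum of the variables in run $j$. Then $t_j^i/i!$ is the sum of $x_A$ over the $i$-element subsets $A$ of that run. In particular, the monomials in $t_0,\ldots,t_k$ with all exponents at most $d$ are linearly independent, and the others vanish. As $d$ is arbitrary, it suffices to prove the claims after this substitution. For $k=0$, identity (4.2) reads $F(t_0)=\exp L_0(t_0)$.

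For $k\ge1$, the left side of (4.2) is

$$
\Phi=\widehat M\big(e^{t_0X}(P+y_1X')e^{t_1X}\cdots(P+y_kX')e^{t_kX}\big).
$$

By (3.2), for $0\le b\le k$ its coefficient of $y_{b+1}\cdots y_k$ is

$$
F(t_0)\cdots F(t_{b-1})\,M_{k-b}(t_b,\ldots,t_k).
$$

An admissible set containing the first $w$ consists of the first $b$ letters $w$, for some $b\ge1$, together with arbitrary subsets of the runs $0,\ldots,b$. Hence the terms of the exponent in (4.2) that involve $y_1$ add up to $\sum_b y_1\cdots y_bL_b(t_0,\ldots,t_b)$. Since $y_1^2=0$,

$$
\Phi=\Big(1+\sum_{b=1}^ky_1\cdots y_b\,L_b(t_0,\ldots,t_b)\Big)\,\Phi\big|_{y_1=0}.
$$

Comparing the coefficients of $y_1\cdots y_k$ gives (6.2). $\square$

**Corollary 6.3.** *The cumulant generating function is*

$$
L\{z,w\}=\log F+(M_\star-F)M_\star^{-1}. \tag{6.3}
$$

*Proof.* Substituting $F^{-1}w$ for $w$ in (6.1) gives $M_\star-F=\delta L\{z,w\}\,M_\star$. The series $M_\star$ has constant term $1$ and is therefore invertible. $\square$

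*Example.* For $k=2$, the coefficient of $t_1$ in (6.2) gives

$$
M(wzw)=L(w)M(zw)+L(wz)M(w)+L(w^2)M(z)+L(wzw).
$$

The third term shows why $F$ is inserted before every letter $w$, even inside a power of $w$.

We end with the analytic form of (6.3), which is Corollary 7.5 of [L2]. Let $W:S\to(0,\infty)$ satisfy $W(1)=1$ and $W(st)=W(ts)\le W(s)W(t)$. Let $l^1(S,W)$ be the Banach algebra with norm $\|f\|_W=\sum_sW(s)|f(s)|$. For $Q>1/2$, put $\widetilde W(s)=W(s)Q^{-k(s)}$, where $k(s)$ is the number of letters $w$ in $s$.

**Corollary 6.4.** *If $\|M\{z,w\}\|_W<2-1/Q$, then (6.3) holds in $l^1(S,\widetilde W)$.*

*Proof.* We have $\|F-1\|_W\le\|M\{z,w\}-1\|_W<1-1/Q$. The logarithmic and geometric series show that $\log F\in l^1(S,W)$ and that $F^{-1}$ and $M\{z,w\}^{-1}$ have norm at most $Q$. The weights $W$ and $\widetilde W$ agree on powers of $z$.

Inserting a word $v$ into another word multiplies its weight by at most $W(v)$, because $W(svt)=W(tsv)\le W(st)W(v)$. Each inserted copy of $F^{-1}$ therefore costs at most a factor $Q$, and

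$$
\|f\{z,F^{-1}w\}\|_{\widetilde W}\le\|f\|_W.
$$

Taking $f=M\{z,w\}$ and $f=M\{z,w\}^{-1}$ puts $M_\star$ and $M_\star^{-1}$ in $l^1(S,\widetilde W)$. $\square$
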